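\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{Determination of the $b\to u$ End-Point Spectrum from Inclusive
$b\to c$ Decays with the Heavy Quark Effective Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parton model fitted to $b\to c$ decays cannot be carried over to the end point of $b\to u$ decays, because the distribution function depends on the velocity of the final quark. We show that the charm spectra nevertheless determine the whole charmless distribution function, without a model and for any ratio $m_c/m_b$. Spectra at $n$ values of the recoil give an explicit lower bound on its Stieltjes transform, and these bounds increase with $n$ to the exact value. The first bound is optimal for a single spectrum and is already stronger than the best bound from the three moments used at present. It defines a positive distribution function with no free parameter. A further operator inequality gives an explicit error of order $1/n^2$. The results hold at leading power in the heavy quark expansion, with hard gluon corrections left out.
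\end{abstract}
\maketitle

Inclusive semileptonic $B$ decays are a principal source of information on the Cabibbo--Kobayashi--Maskawa elements $|V_{cb}|$ and $|V_{ub}|$. Their spectra also record how the $b$ quark moves inside the meson.

The heavy quark effective theory (HQET) gives the decay rates as a series in $1/m_b$ \cite{ope}. Near the end point of $\bar B\to X_u\ell\bar\nu$, where the charm background is absent, the series must be summed into a light-cone distribution, the shape function \cite{neubert,bsuv1}. The perturbative part of this description has recently been carried to three loops \cite{three}.

The shape function itself, however, is not known. Lee, Kim and Kim \cite{lkk} followed the strategy of fixing it in the abundant $b\to c$ channel. They used the parton model of Ref.~\cite{jpp} with the Peterson function and tuned its one parameter to the HQET widths. They then found agreement with HQET for the electron spectra away from the end point and for the tau rate. The obstacle to this strategy was pointed out by Bigi, Shifman, Uraltsev and Vainshtein \cite{bsuv1,bsuv2}. The components of the quark momentum do not commute, so a different distribution function appears for each velocity of the final quark. For slow charm it is a comb of resonances, while for a massless quark it is smooth.

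Two links between the channels have been used since. The first counts $m_c^2$ as of order $\Lambda_{\rm QCD}m_b$, so that fast charm probes the light-cone function up to corrections in $m_c^2/m_b^2$ \cite{mn,boos}. The second passes through moments. Analyses of $|V_{ub}|$ take two or three moments of the shape function from $b\to c$ data. They model the remaining freedom or fit it to charmless and radiative spectra \cite{vub,ggou}. Estimates of higher moments rest on saturation by low-lying states \cite{llsa}. A lattice determination has also been proposed \cite{lattice}.

In this letter we give an exact relation between the channels, with no ansatz and no expansion in $m_c/m_b$. The charm spectra in any interval of recoil fix the whole shape function, and a finite number of them bound it. We start from the velocity dependent functions of Refs.~\cite{bsuv1,bsuv2}, where relations between their moments were already noted. Our tools are the Schur complement and the extrapolation of Stieltjes functions, both of which are classical \cite{baker}. To our knowledge the reconstruction and the bounds are new. The lepton mass plays no part in them, so the tau channel provides an independent test.

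We first recall the hadronic tensor at leading power. Let $v$ be the velocity of the $B$ meson and $q$ the momentum of the lepton pair. In the $B$ rest frame the hadrons recoil with momentum $p$ along the third axis. For a final quark of mass $m_q$ we put
\begin{equation}
E=\sqrt{m_q^2+p^2},\qquad \beta=\frac pE,\qquad
w=\frac1{\sqrt{1-\beta^2}},\qquad \omega=m_B-q_0-E .
\end{equation}
With $\Lb=m_B-m_b$, the denominator of the quark propagator in the soft gluon field is
\begin{equation}
(m_bv-q+iD)^2-m_q^2=2E\,(\omega-\Lb+iD_0+\beta\,iD_3)+O(\Lambda_{\rm QCD}^2).
\end{equation}
The tensor $W_0^{\mu\nu}\delta(\omega-\Lb)$ of free quark decay therefore becomes
\begin{equation}
W^{\mu\nu}=W_0^{\mu\nu}F_\beta(\omega),\qquad
F_\beta(\omega)=\la\psi|\,\delta(\omega-A_\beta)\,|\psi\ra,\qquad
A_\beta=H-\beta P. \label{F}
\end{equation}
Here $\psi$ is the normalized meson state. The operators $H=\Lb-iD_0$ and $P=iD_3$ are the energy and the momentum of the light degrees of freedom around a static colour source. They do not commute.

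Thus $F_\beta$ is the normalized spectrum of the hadronic energy at fixed $p$, and it is measured without knowledge of $|V_{cb}|$. It may contain delta functions, such as that of the $D$ and $D^*$. With the masses $m_b=4.776$ GeV and $m_c=1.414$ GeV of Ref.~\cite{lkk}, charm decays cover
\begin{equation}
1\le w\le\frac{m_b^2+m_c^2}{2m_bm_c}=1.84,\qquad \beta^2\le0.70 . \label{range}
\end{equation}
Charmless decays have $\beta=1$, and $F_u\equiv F_{\beta=1}$ is the shape function. It gives \cite{neubert,bsuv1}
\begin{equation}
\frac{d\Gamma_u}{d\omega}=\Gamma_0F_u(\omega),\qquad
\Gamma_u(E_e>E_0)=\frac{2\Gamma_0}{m_b}\int_0^\Delta d\omega\,(\Delta-\omega)F_u(\omega), \label{end}
\end{equation}
where $\Delta=m_B-2E_0$ and $\Gamma_0=G_F^2|V_{ub}|^2m_b^5/192\pi^3$.

We treat soft gluons to all orders and leave out hard gluons, as for the primordial functions of Ref.~\cite{bsuv1}. We take the following properties of this effective theory as our starting point.

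$i)$ The meson is stationary and has definite parity. That is, $H\psi=\Lb\psi$, and a unitary operator $U$ satisfies $U\psi=\psi$, $UHU^{-1}=H$ and $UPU^{-1}=-P$.

$ii)$ $H\pm P\ge0$. This is the spectral condition, since $\omega=E_X-p$ for a massless quark.

$iii)$ The operators $A_\beta$ with $|\beta|\le1$ are self-adjoint and have a common core ${\cal D}$, which contains $\psi$ and is invariant under $U$. Their resolvents are then strongly continuous in $\beta$ (Ref.~\cite{rs}, Theorem VIII.25). Physically, the spectrum has a smooth limit as $m_q\to0$.

The usual HQET parameters are
\begin{equation}
\sigma^2\equiv\|P\psi\|^2=\frac{\mu_\pi^2}3=-\frac{\lambda_1}3,\qquad
\la P\psi|(H-\Lb)|P\psi\ra=\frac{\rho_D^3}3 . \label{par}
\end{equation}
By $i)$, $F_\beta$ has mean $\Lb$, variance $\beta^2\mu_\pi^2/3$ and third central moment $\beta^2\rho_D^3/3$.

Now we state the main result. For $s>0$ define
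\begin{equation}
G(s,\beta)=\int_0^\infty d\omega\,\frac{F_\beta(\omega)}{s+\omega},\qquad
S(s,\beta)=\frac1{\beta^2}\left[s+\Lb-\frac1{G(s,\beta)}\right], \label{GS}
\end{equation}
and write $G_u$ and $S_u$ for their values at $\beta=1$. Take any sequence of distinct recoils $w_1,w_2,\dots>1$, with velocities $\beta_j$. From the first $n$ charm spectra form
\begin{equation}
L_n(s)=\frac1{s+\Lb-S_n(s)},\qquad
S_n(s)=\sum_{j=1}^nc_j\,S(s,\beta_j),\qquad
c_j=\prod_{\substack{k=1\\k\ne j}}^n\frac{w_j^2}{w_j^2-w_k^2}. \label{L}
\end{equation}
Define $L_0$ in the same way from the three moments alone, with
\begin{equation}
S_0(s)=\frac{\mu_\pi^2/3}{s+\Lb+\rho_D^3/\mu_\pi^2}.
\end{equation}
\emph{Properties $i)$--$iii)$ imply, for every $s>0$,}
\begin{equation}
0<L_0(s)\le L_1(s)\le L_2(s)\le\dots\le G_u(s),\qquad
\lim_{n\to\infty}L_n(s)=G_u(s). \label{main}
\end{equation}
\emph{Each step $L_n\le L_{n+1}$ is strict unless $L_n(s)$ already equals $G_u(s)$.} The recoils may all lie in the range (\ref{range}), or in any smaller interval.

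To prove this we first find how $S$ depends on the velocity. By $ii)$ we have $|\la\phi|P|\phi\ra|\le\la\phi|H|\phi\ra$ on ${\cal D}$. The operator
\begin{equation}
Z=(s+H)^{-1/2}P\,(s+H)^{-1/2},
\end{equation}
defined on the dense set $(s+H)^{1/2}{\cal D}$, therefore extends to a self-adjoint operator with $\|Z\|\le1$. For $|\beta|<1$,
\begin{equation}
(s+A_\beta)^{-1}=(s+H)^{-1/2}(1-\beta Z)^{-1}(s+H)^{-1/2},
\end{equation}
because the two sides are bounded and agree on the dense set $(s+A_\beta){\cal D}$. Since $\psi$ is an eigenvector of $H$, it follows that
\begin{equation}
(s+\Lb)\,G(s,\beta)=\la\psi|(1-\beta Z)^{-1}|\psi\ra .
\end{equation}
Let $\chi=(s+H)^{-1/2}P\psi=(s+\Lb)^{1/2}Z\psi$. This vector is odd under $U$, and so it is orthogonal to $\psi$. Let $Q=1-|\psi\ra\la\psi|$ and $Z'=QZQ$. Inverting $1-\beta Z$ in blocks, we obtain
\begin{equation}
\frac1{G(s,\beta)}=s+\Lb-\beta^2\la\chi|(1-\beta Z')^{-1}|\chi\ra . \label{schur}
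\end{equation}
Odd powers of $Z'$ drop out by parity. Hence
\begin{equation}
S(s,\beta)=\int_{[0,1]}\frac{d\nu_s(t)}{1-\beta^2t}, \label{rep}
\end{equation}
where $\nu_s$ is the spectral measure of $Z'^2$ in the vector $\chi$. It is positive and does not depend on $\beta$.

As $\beta\to1$, the left side of (\ref{rep}) tends to $S_u$ by $iii)$, and the integrand on the right increases. The representation therefore holds at $\beta=1$ too. Since $S_u<s+\Lb$, the integral $\int d\nu_s/(1-t)$ is finite and $\nu_s$ has no weight at $t=1$. One positive measure thus governs both $b\to c$ and $b\to u$.

The $c_j$ in (\ref{L}) are the Lagrange weights which extrapolate a polynomial in $x=\beta^2$ from the points $x_j=1-1/w_j^2$ to $x=1$. The divided difference of $1/(1-xt)$ at the points $x_1,\dots,x_n,1$ is $t^n/[(1-t)\prod_j(1-x_jt)]$. The extrapolation error is this quantity times $\prod_j(1-x_j)$. Integrating over $t$, we find the exact remainder
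\begin{equation}
S_u-S_n=\int\frac{d\nu_s(t)}{1-t}\,\prod_{j=1}^n\frac{t}{t+w_j^2(1-t)},\qquad n\ge1 . \label{rem}
\end{equation}
Every factor of the product lies between $0$ and $t$. The remainder is therefore nonnegative and decreases with $n$, and it tends to zero by dominated convergence. For the first step, (\ref{rep}), (\ref{par}) and Jensen's inequality give
\begin{equation}
S_1=S(s,\beta_1)\ge\int d\nu_s=\la P\psi|(s+H)^{-1}|P\psi\ra\ge S_0 . \label{jensen}
\end{equation}
Since $s+\Lb-S_n\ge1/G_u>0$, these statements about $S_n$ give (\ref{main}). Finally, if $S_n=S_{n+1}$, then (\ref{rem}) or (\ref{jensen}) forces $\nu_s$ to be concentrated at $t=0$, and then $S_{n+1}=S_u$. This completes the proof. It uses no moment beyond the third, and the third enters only in $L_0$.

The Stieltjes transform determines a distribution uniquely, so the charm spectra determine $F_u$. We can also pass directly to a partial rate. Let $g$ be continuous on $[0,\infty)$ and vanish at infinity, as does the weight $(\Delta-\omega)\theta(\Delta-\omega)$ in (\ref{end}). By the Weierstrass theorem, $g$ is a uniform limit of polynomials in $1/(s+\omega)$ without constant term. Each power of $1/(s+\omega)$ is in turn a uniform limit of divided differences of $1/(s+\omega)$ in $s$, up to a sign. For any $\delta>0$ there are thus finitely many $a_i$ and $s_i>0$ such that $|g-\sum_ia_i/(s_i+\omega)|\le\delta$ for all $\omega\ge0$. Then
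\begin{equation}
\left|\int d\omega\,gF_u-\sum_ia_iL_n(s_i)\right|
\le\delta+\sum_i|a_i|\,\bigl[G_u(s_i)-L_n(s_i)\bigr], \label{weight}
\end{equation}
and the last sum tends to zero. The end-point rate divided by $|V_{ub}|^2$ is therefore fixed by the charm spectra and $m_b$.

We next compare (\ref{main}) with the method of moments. The function $L_0$ is the Stieltjes transform of a two-point distribution with the correct mean, variance and third moment. Both points lie in $\omega\ge0$, because $L_0$ is finite for all $s>0$. So $L_0$ is the best lower bound on $G_u$ that these moments and positivity can give. By (\ref{main}), one charm spectrum improves on it whenever an improvement is possible.

Higher moments, when they exist, follow from the same weights $c_j$. Suppose that products of $H$ and $P$ can be applied to $\psi$. The central moment $M_k(\beta)=\la\psi|(H-\Lb-\beta P)^k|\psi\ra$ is then an even polynomial of degree at most $k$, and it vanishes at $\beta=0$. The extrapolation of $M_k/\beta^2$ is exact if its degree in $\beta^2$ is below $n$, so that
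\begin{equation}
M_k(1)=\sum_{j=1}^nc_j\,\frac{M_k(\beta_j)}{\beta_j^2},\qquad 2\le k\le2n+1 .
\end{equation}
Two recoils thus give the fourth and fifth moments with no saturation hypothesis.

The case $n=1$ supplies a replacement for the Peterson function. For a spectrum measured at one recoil $w$, Eq.~(\ref{L}) reads
\begin{equation}
L_1(s)=\frac{(w^2-1)\,G(s,\beta)}{w^2-(s+\Lb)\,G(s,\beta)},\qquad
F_*(\omega)\equiv\frac1\pi\,{\rm Im}\,L_1(-\omega-i0). \label{star}
\end{equation}
In probability theory this operation is known as a Boolean convolution power \cite{boolean}, here with exponent $1/\beta^2$. \emph{The distribution $F_*$ is positive and normalized, vanishes for $\omega<0$, and has the exact first three moments of $F_u$. Moreover, no lower bound better than $L_1$ follows from $i)$--$iii)$ and complete knowledge of this one spectrum.}

To see this we construct operators with the same charm spectrum whose shape function is $F_*$. Put
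\begin{equation}
P'=|P\psi\ra\la\psi|+|\psi\ra\la P\psi|,\qquad
H'=A_\beta+\beta P',\qquad U'=2|\psi\ra\la\psi|-1 .
\end{equation}
Then $H'\psi=\Lb\psi$, and on the complement of $\psi$ we have $H'=QA_\beta Q\ge0$. Property $i)$ follows, and $iii)$ holds because $P'$ is bounded. Inversion in blocks gives, for $|\gamma|\le1$,
\begin{equation}
\la\psi|(s+H'-\gamma P')^{-1}|\psi\ra^{-1}
=s+\Lb-\gamma^2\la P\psi|(s+H')^{-1}|P\psi\ra .
\end{equation}
At $\gamma=\beta$ the operator $H'-\gamma P'$ is $A_\beta$. The measured spectrum is thus reproduced, and the last matrix element equals $S(s,\beta)$. At $\gamma=\pm1$ the right side, which is the Schur complement, equals $1/L_1(s)$. It is positive for every $s>0$, so $H'\pm P'\ge0$ and $ii)$ holds as well. Hence $F_*$ is the shape function of an admissible system, and this system attains the bound. Its $\Lb$, $\mu_\pi^2$ and $\rho_D^3$ are unchanged, since they can be read from the moments of $F_\beta$.

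The bounds can be used for $|V_{ub}|$ at any finite $n$. The region $\omega<\Delta=m_D^2/m_B$ is free of charm. For real $a$ take
\begin{equation}
g(\omega)=\frac{(\Delta-\omega)(a-\omega)^2}{s+\omega},
\end{equation}
which is nonpositive outside that region. It equals $(s+\Delta)(s+a)^2/(s+\omega)$ plus a quadratic polynomial with leading term $-\omega^2$. Equations (\ref{end}) and (\ref{main}) then give
\begin{equation}
\int_0^\Delta d\omega\,g\,\frac{d\Gamma_u}{d\omega}\ge
\Gamma_0\left\{g(\Lb)-\frac{\mu_\pi^2}3
+(s+\Delta)(s+a)^2\left[L_n(s)-\frac1{s+\Lb}\right]\right\}. \label{vub}
\end{equation}
This is an upper bound on $|V_{ub}|$ whenever the expression in braces is positive. That expression contains only quantities measured in $b\to c$ decays.

Properties $i)$--$iii)$ alone do not make the reconstruction stable. Take four states, with $\psi$ the first and $H={\rm diag}(2,3,2+M,2+M)$. Let $P$ be tridiagonal, with zero diagonal and off-diagonal entries $1,1,M$. All three properties hold, and
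\begin{equation}
\frac1{S(s,\beta)}=s+3-\frac{\beta^2}2\sum_\pm\frac1{s+2+(1\pm\beta)M}.
\end{equation}
As $M\to\infty$ the last term disappears throughout the range (\ref{range}), but it survives at $\beta=1$. States of high energy can thus be almost invisible in charm decays and still raise $G_u$.

One more condition controls this effect. The operator $[P,[H,P]]$ is a component of the Darwin operator, with expectation value $2\rho_D^3/3$ in the meson. Suppose that
\begin{equation}
[P,[H,P]]\le\kappa^2H \label{darwin}
\end{equation}
on ${\cal D}$ for some energy $\kappa$, and that ${\cal D}$ is invariant under $H$, $P$ and $(s+A_\beta)^{-1}$ for $|\beta|<1$. We have not derived (\ref{darwin}) from QCD, and none of the preceding results uses it. \emph{Under this condition, for $n\ge2$,}
\begin{equation}
0\le G_u(s)-L_n(s)\le\frac{X_s^2}{4s\sum_{j<k}w_j^2w_k^2}\le\frac{X_s^2}{2s\,n(n-1)},\qquad
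X_s=\frac\sigma s+\frac{\kappa}{\sqrt8\,s}+\frac{\kappa^2}{2s^2}. \label{rate}
\end{equation}
Together with (\ref{weight}), this gives convergent upper and lower bounds on the end-point rate.

For the proof let $0\le\beta<1$, $R=(s+A_\beta)^{-1}$, $\phi=R\psi$ and $X=\|P\phi\|$. The identity $P^2A_\beta+A_\beta P^2-2PA_\beta P=-[P,[H,P]]$ gives
\begin{equation}
sX^2\le\la P\phi|(s+A_\beta)|P\phi\ra
={\rm Re}\la P\phi|P\psi\ra+\tfrac12\la\phi|[P,[H,P]]|\phi\ra
\le\sigma X+\tfrac12\kappa^2\la\phi|H|\phi\ra .
\end{equation}
We have $\la\phi|A_\beta|\phi\ra\le1/(4s)$ and $\|\phi\|\le1/s$. Writing $H=A_\beta+\beta P$, we get $\la\phi|H|\phi\ra\le1/(4s)+X/s$. The resulting quadratic inequality implies $X\le X_s$. Since $\partial_\beta R=RPR$,
\begin{equation}
\partial_\beta^2G=2\la P\phi|R|P\phi\ra\le\frac{2X_s^2}s,\qquad
\partial_\beta^2(\beta^2S)=\frac{\partial_\beta^2G}{G^2}-\frac{2(\partial_\beta G)^2}{G^3}\le\frac{2X_s^2}{sG^2}.
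\end{equation}
By (\ref{rep}), $\beta^2S=\sum_km_k\beta^{2k+2}$ with $m_k=\int t^kd\nu_s\ge0$. Letting $\beta\to1$, we obtain
\begin{equation}
\int\frac{t^2\,d\nu_s}{(1-t)^3}=\sum_k\frac{k(k-1)}2\,m_k
\le\frac18\sum_k(2k+2)(2k+1)\,m_k\le\frac{X_s^2}{4sG_u^2}. \label{curv}
\end{equation}
With $y=(1-t)/t$, the product in (\ref{rem}) is $1/\prod_j(1+w_j^2y)$, which is at most $1/(y^2\sum_{j<k}w_j^2w_k^2)$. So $S_u-S_n$ is at most the integral in (\ref{curv}) divided by $\sum_{j<k}w_j^2w_k^2$. Equation (\ref{rate}) now follows from $G_u-L_n=G_uL_n(S_u-S_n)\le G_u^2(S_u-S_n)$.

We can now return to the parton model of Refs.~\cite{lkk,jpp}. Its scaling variable is $x_+=(q_0+E)/m_B=1-\omega/m_B$. At leading power the model is therefore Eq.~(\ref{F}) with one function for all $\beta$. This makes $S$ fall as $1/\beta^2$, whereas (\ref{rep}) requires $S$ and all its derivatives in $\beta^2$ to be nonnegative. We also learn the sign of the error. From (\ref{GS}) and (\ref{L}),
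\begin{equation}
G(s,\beta_1)<L_1(s)\le G_u(s).
\end{equation}
A universal function fitted to a charm spectrum thus always underestimates $G_u$. Equation (\ref{star}) removes the largest part of this bias that can be guaranteed from one spectrum.

An exactly solvable system shows the size of these effects. On states $|k\ra$, $k=0,1,\dots$, with $\psi=|0\ra$, take
\begin{equation}
H|k\ra=(2k+4)\,\epsilon\,|k\ra,\qquad
\la k+1|P|k\ra=\la k|P|k+1\ra=\epsilon\sqrt{(k+1)(k+4)} ,
\end{equation}
with all other elements of $P$ zero. Here $\Lb=4\epsilon$, $\mu_\pi^2=12\epsilon^2$, $\rho_D^3=24\epsilon^3$ and $[P,[H,P]]=4\epsilon^2H$. Up to a shift and a scale, $A_\beta$ is the Jacobi matrix of the Meixner polynomials for $\beta<1$ and of the Laguerre polynomials for $\beta=1$ \cite{kls}. With $r=(w-1)/(w+1)$, their weights give
\begin{equation}
F_\beta(\omega)=(1-r)^4\sum_{k\ge0}\binom{k+3}3r^k\,
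\delta\Bigl(\omega-\frac{(2k+4)\epsilon}w\Bigr),\qquad
F_u(\omega)=\frac{\omega^3e^{-\omega/\epsilon}}{6\epsilon^4}. \label{model}
\end{equation}
The charm spectrum is a comb of narrow resonances, and the shape function has the familiar exponential form \cite{kn}. In the limit $s\to0$, which is the most sensitive to the end point, the sum is elementary:
\begin{equation}
G(0,\beta)=\frac1{3\epsilon}\left[1-\frac1{(w+1)^2}\right],\qquad
S(0,\beta)=\epsilon\left[1-\frac2{(w+1)(w+2)}\right]. \label{closed}
\end{equation}
Table~\ref{tab} lists the bounds which follow from (\ref{closed}). Treating the charm spectrum as universal misses $G_u(0)$ by 13\%, and the three-moment bound misses it by 10\%. One, two and three spectra in the physical range reduce the gap to 6\%, 3\% and 2\%.

We also consider $\bar B\to X_c\tau\bar\nu$. The lepton mass enters only through the leptonic tensor and the phase space, so the same $F_\beta$ appears. With $m_\tau=1.777$ GeV the recoil is limited to
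\begin{equation}
w\le\frac{m_b^2+m_c^2-m_\tau^2}{2m_bm_c}=1.60 .
\end{equation}
Since (\ref{main}) holds for any interval of recoil, the tau spectra alone determine $F_u$. The two lepton channels must lead to the same limit $G_u(s)$ for every $s$. This extends the test of Ref.~\cite{lkk} from one ratio of widths to a whole function.

In conclusion, the end point of $b\to u$ decays can be obtained from $b\to c$ decays without a model. The distribution functions of the two channels differ, but one positive measure generates both of their transforms. It yields the increasing bounds (\ref{main}), which start at the best three-moment bound and converge to the exact result. It also yields the parameter-free distribution (\ref{star}) and the bound (\ref{vub}) on $|V_{ub}|$. We have not analysed data. In an application the hard gluon radiation must first be separated, for instance with a Wilsonian cutoff \cite{ggou}, and corrections of order $\Lambda_{\rm QCD}/p$ must be estimated. These corrections and the experimental errors can be amplified by a factor of up to $\sum_j|c_j|$. At the physical quark masses we therefore expect the first few bounds, taken at large recoil, to be the useful ones.

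\begin{table}[h]
\caption{Lower bounds on $G_u(0)=\int d\omega\,F_u/\omega$ in the solvable system (\ref{model}), divided by the exact value. The entries follow from Eqs.~(\ref{L}) and (\ref{closed}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Method & Recoils $w_j$ & Bound$/G_u(0)$ & $\sum_j|c_j|$\\
\hline
Universal distribution, $G(0,\beta)$ & $7/4$ & 0.868 & --\\
Three moments, $L_0$ & -- & 0.900 & --\\
One spectrum, $L_1$ & $7/4$ & 0.939 & 1\\
Two spectra, $L_2$ & $7/4,\ 3/2$ & 0.968 & 6.5\\
Three spectra, $L_3$ & $7/4,\ 3/2,\ 5/4$ & 0.978 & 19.1
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{ope} J. Chay, H. Georgi and B. Grinstein, Phys. Lett. B {\bf 247}, 399 (1990); B. Blok, L. Koyrakh, M. Shifman and A. Vainshtein, Phys. Rev. D {\bf 49}, 3356 (1994); A. V. Manohar and M. B. Wise, Phys. Rev. D {\bf 49}, 1310 (1994).
\bibitem{neubert} M. Neubert, Phys. Rev. D {\bf 49}, 3392 (1994); {\bf 49}, 4623 (1994).
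\bibitem{bsuv1} I. Bigi, M. Shifman, N. Uraltsev and A. Vainshtein, Int. J. Mod. Phys. A {\bf 9}, 2467 (1994), hep-ph/9312359.
\bibitem{three} L. Chen, X. Chen, X. Guan and Y.-Q. Ma, arXiv:2602.11879; M. Fael, T. Huber, F. Lange, J. M\"uller, K. Sch\"onwald and M. Steinhauser, arXiv:2608.28172.
\bibitem{lkk} K. Y. Lee, Y. G. Kim and J. K. Kim, \emph{Tests of the Parton Model for Inclusive Semileptonic B Decays with the Heavy Quark Effective Theory}, KAIST--CHEP--94/07 (1994).
\bibitem{jpp} C. H. Jin, W. F. Palmer and E. A. Paschos, Phys. Lett. B {\bf 329}, 364 (1994).
\bibitem{bsuv2} I. Bigi, M. Shifman, N. Uraltsev and A. Vainshtein, Phys. Lett. B {\bf 328}, 431 (1994), hep-ph/9402225.
\bibitem{mn} T. Mannel and M. Neubert, hep-ph/9402288; T. Mannel and F. J. Tackmann, hep-ph/0408273.
\bibitem{boos} H. Boos, T. Feldmann, T. Mannel and B. D. Pecjak, hep-ph/0504005; hep-ph/0512157.
\bibitem{vub} B. O. Lange, M. Neubert and G. Paz, Phys. Rev. D {\bf 72}, 073006 (2005); Z. Ligeti, I. W. Stewart and F. J. Tackmann, arXiv:0807.1926; P. Gambino, K. J. Healey and C. Mondino, Phys. Rev. D {\bf 94}, 014031 (2016).
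\bibitem{ggou} P. Gambino, P. Giordano, G. Ossola and N. Uraltsev, arXiv:0707.2493.
\bibitem{llsa} T. Mannel, S. Turczyk and N. Uraltsev, arXiv:1009.4622; P. Gambino, K. J. Healey and S. Turczyk, Phys. Lett. B {\bf 763}, 60 (2016).
\bibitem{lattice} A.-S. Xiong \emph{et al.}, arXiv:2606.21489; arXiv:2611.11246.
\bibitem{baker} G. A. Baker, Jr. and P. Graves-Morris, \emph{Pad\'e Approximants}, 2nd ed. (Cambridge University Press, 1996).
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis} (Academic Press, 1980).
\bibitem{boolean} R. Speicher and R. Woroudi, Fields Inst. Commun. {\bf 12}, 267 (1997).
\bibitem{kls} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues} (Springer, 2010), Secs. 9.10 and 9.12.
\bibitem{kn} A. L. Kagan and M. Neubert, Eur. Phys. J. C {\bf 7}, 5 (1999).
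\end{thebibliography}
\end{document}
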